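\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{proposition*}{Proposition}

\title{Multisections of the 4-sphere cannot be classified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Decompositions of a manifold into handlebodies are usually unique only after stabilization. This leaves a classification problem: given two decompositions of the same manifold, decide whether they are already equivalent. For Heegaard splittings of $S^3$ the answer is as simple as possible, since Waldhausen \cite{Wal} showed that there is one splitting of each genus. Colding, Gabai and Ketover \cite{CGK} solved the problem algorithmically for all non-Haken hyperbolic 3-manifolds.

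In dimension four the corresponding decompositions are the trisections of Gay and Kirby \cite{GK} and, more generally, the multisections of Islambouli and Naylor \cite{IN}. An $n$-section is determined by a cyclic sequence of $n$ handlebodies with a common boundary surface. Loops in the cut complex \cite{KT} and in the pants complex \cite{IK} also give such sequences. Islambouli \cite{Isl} matched up these descriptions, and found moves which relate any two multisections of a given 4-manifold. Without those moves, classifications are known in low genus, for instance for trisections of genus two \cite{MZ}. Inequivalent trisections of one manifold have been detected using Nielsen classes in its fundamental group \cite{Nie}.

By Markov's theorem \cite{Mar}, one cannot decide which 4-manifold a diagram describes. This says nothing about the classification problem, in which the manifold is known in advance, and one might hope for a solution when the manifold is as simple as $S^4$. We show that as soon as there are four sectors, there is no solution for any manifold at all. The following is proven as Theorem \ref{thm:main}.

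\begin{theorem*}
Let $X$ be a smooth, closed, connected, orientable 4-manifold, for example $S^4$, and let $n \geq 4$. There is an $n$-section $M$ of $X$ such that no algorithm decides whether a given $n$-section of $X$, of the same genus as $M$, is diffeomorphic to $M$.
\end{theorem*}

We know of no earlier result of this kind for a simply connected manifold. The multisections that we use have $n-1$ of their $n$ handlebodies in common, and those which are not diffeomorphic to $M$ remain so after any number of ordinary stabilizations.

The invariant that we use is the fundamental group of the union of three of the handlebodies. For a trisection this group is $\pi_1(X)$ (see \cite{AGK}), so our argument does not apply to trisections of $S^4$, and we do not settle that case. With a fourth handlebody the group can have unsolvable word problem, whatever $X$ is. The main task is then to turn a trivial word into a diffeomorphism of the multisection surface without raising the genus. Markov's device for turning trivial words into diffeomorphisms was surgery on circles, which depends only on their homotopy classes and framings. We prove a counterpart at the level of the surface, stated precisely in Propositions \ref{prop:surgery} and \ref{prop:flexible}.

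\begin{proposition*}
Surgery on a loop can be carried out on a multisection so that the resulting multisection depends only on a framing modulo 2 and on the class of the loop in the fundamental group of the union of the first three handlebodies.
\end{proposition*}

The operation itself is modelled on the loop surgeries on trisection diagrams of Aranda and Moeller \cite{AM} and Aranda and Zupan \cite{AZ}. It can also be performed one curve at a time, which gives the following consequence for loops in complexes of curves.

\begin{corollary*}
For some $g$ there is no algorithm which decides whether two based loops in the cut complex of $\Sigma_g$, both describing $S^4$, agree modulo type-0 moves and a diffeomorphism of $\Sigma_g$. The same holds for loops in the pants complex modulo A-moves.
\end{corollary*}

\section{Preliminary definitions and constructions}

\subsection{Loops of handlebodies}

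All manifolds are smooth and orientable, and $\Sigma$ is a closed connected surface. Handlebodies with boundary $\Sigma$ are considered up to diffeomorphisms which restrict to the identity on $\Sigma$. Such a handlebody $H$ is specified by a cut system, up to isotopy and handle slides. We write $N(H)$ for the kernel of $\pi_1(\Sigma) \to \pi_1(H)$, which is normally generated by any cut system of $H$. Our terminology follows \cite{IN} and \cite{Isl}.

\begin{definition}
Two handlebodies of genus $g$ with boundary $\Sigma$ are \textbf{dual} if their union is $\#^k S^1 \times S^2$ for some $k$, and \textbf{minimally dual} if $k = g-1$. A \textbf{loop} of length $n$ is a sequence $L = (H_1, \dots, H_n)$ in which $H_i$ and $H_{i+1}$ are dual for all $i$ modulo $n$. It is \textbf{thin} if these pairs are all minimally dual. Loops $(H_1, \dots, H_n)$ and $(H_1', \dots, H_n')$ are \textbf{equivalent} if some diffeomorphism of their surfaces carries $H_i$ to $H_i'$ for every $i$.
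\end{definition}

Each $H_i \cup H_{i+1}$ bounds a 4-dimensional 1-handlebody, called a \textbf{sector}. Gluing the sectors along the $H_i$ gives a closed 4-manifold $X^4(L)$ together with an $n$-section. Every diffeomorphism of the boundary of a sector extends over the sector \cite{LP}. Hence this construction is well defined, and two multisections are diffeomorphic, preserving the numbering of the sectors, exactly when their loops are equivalent. A multisection is given to an algorithm as a list of cut systems.

The connected sum of two loops of the same length is taken term by term, and it describes the connected sum of the 4-manifolds. The constant loop of genus one describes $S^1 \times S^3$. A genus one loop consisting of two solid tori whose meridians meet once, each repeated along a cyclic interval of indices, describes $S^4$. Connected sum with a loop of the latter kind is an \textbf{ordinary stabilization}.

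\begin{definition}
A collection $c$ of disjoint curves $c_1, \dots, c_r \subset \Sigma$ is \textbf{primitive} in $H$ if $H$ has a cut system $\alpha_1, \dots, \alpha_g$ with $|c_i \cap \alpha_j| = \delta_{ij}$. We then write $H[c]$ for the handlebody with cut system $c_1, \dots, c_r, \alpha_{r+1}, \dots, \alpha_g$.
\end{definition}

The handlebody $H[c]$ is obtained by pushing $c$ into $H$ and performing surgery with the surface framing, so it does not depend on the cut system. It is dual to $H$, and minimally dual when $r=1$. The sector between $H$ and $H[c]$ is $H \times [0,1]$ with 2-handles attached along $c \times \{1\}$. Indeed, this manifold has the right boundary, and each of its 2-handles cancels a 1-handle.

\begin{lemma}
\label{lem:excursion}
Let $c$ be a curve which is primitive in a term $H$ of the loop $L$. Let $L'$ be obtained by replacing this term with the three terms $H, H[c], H$. Then $X^4(L')$ is obtained from $X^4(L)$ by surgery on the circle $c$, pushed into $H$.
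\end{lemma}

\begin{proof}
To obtain $X^4(L')$ we cut $X^4(L)$ along $H$ and insert two copies of the sector just described, glued to each other along $H[c]$. The two copies of $H \times [0,1]$ are glued along the exterior of $c$, and so form a product $H \times I$ with a neighbourhood $S^1 \times B^3$ of $c$ removed. The two 2-handles are glued along $D^2 \times \partial D^2$, and so form the copy of $D^2 \times S^2$ which replaces this neighbourhood.
\end{proof}

We will use two standard facts about such surgeries. Homotopic links of circles in a 4-manifold are isotopic, and surgery on $S^1 \times \{pt\} \subset S^1 \times S^3$ gives $S^4$ for either framing.

\subsection{The group of three handlebodies}

\begin{definition}
For a loop $L = (H_1, \dots, H_n)$ we set
$$G(L) = \pi_1(\Sigma) / N(H_1)N(H_2)N(H_3).$$
\end{definition}

Equivalent loops have isomorphic groups, and the map $\pi_1(\Sigma) \to \pi_1(X^4(L))$ factors through $G(L)$. The group of a connected sum is the free product of the groups. In particular, an ordinary stabilization either preserves $G(L)$ or replaces it with $G(L) * \mathbb{Z}$.

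We next fix a group to be realized in this way. Let $F$ be the free group of rank two. By a theorem of Mihailova \cite{Mih}, there is a subgroup $K = \langle k_1, \dots, k_m \rangle$ of $F \times F$ for which membership is undecidable. We use the standard HNN extension (see \cite{Mil})
$$\Gamma = \langle F \times F, t \mid t k_j t^{-1} = k_j \text{ for } j = 1, \dots, m \rangle .$$

\begin{lemma}
\label{lem:group}
The finitely presented group $\Gamma$ has unsolvable word problem. If $E$ is a free group, then $\Gamma * E$ is torsion free, and none of its nontrivial elements is conjugate to its own square.
\end{lemma}

\begin{proof}
By Britton's lemma, $v \in F \times F$ commutes with $t$ if and only if $v \in K$. This proves the first statement.

The group $\Gamma * E$ acts without inversions on a Bass--Serre tree whose vertex stabilizers are the conjugates of $F \times F$, so it is torsion free. Suppose that $x$ is conjugate to $x^2$. Then the translation length of $x$ equals twice itself, so $x$ fixes a vertex, and we may assume that $x \in F \times F$. Killing $t$ and $E$ retracts $\Gamma * E$ onto $F \times F$, so $x$ is conjugate to $x^2$ in $F \times F$. Comparing cyclically reduced lengths in each factor gives $x = 1$.
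\end{proof}

\begin{lemma}
\label{lem:base}
Let $X$ be a closed connected 4-manifold and let $n \geq 4$. There is a loop $L$ of length $n$ with $X^4(L) \cong X$ and $G(L) \cong \Gamma * E$, where $E$ is free and the factor $\Gamma$ maps trivially to $\pi_1(X)$.
\end{lemma}

\begin{proof}
Take a finite presentation $\langle x_i \mid r_j \rangle$ of $\Gamma$ and a handle decomposition of $X$ with one 0-handle and one 4-handle. For each $i$, add a 1-handle $x_i$ and a cancelling 2-handle $d_i$. For each $j$, add a trivial 2-handle $\rho_j$ and a cancelling 3-handle. A slide of $\rho_j$ over $d_i$ multiplies the attaching word of $\rho_j$ by any chosen conjugate of $x_i^{\pm 1}$, so after some slides this word is $r_j$. Adding more cancelling pairs of 1- and 2-handles if necessary, we partition the attaching link $\Lambda$ of all the 2-handles into nonempty sublinks $\Lambda_3, \dots, \Lambda_n$, where $\Lambda_3$ consists of the $\rho_j$.

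Let $Y$ be the boundary of the union of the 0- and 1-handles. We use the construction of a trisection from a handle decomposition in \cite{GK}. It gives a Heegaard splitting $Y = H_1 \cup_\Sigma H_2$ such that $\Lambda$ lies in $\Sigma$, has the surface framing, and is primitive in $H_2$, and then $(H_1, H_2, H_2[\Lambda])$ describes $X$. For $3 \leq i \leq n$ put
$$H_i = H_2[\Lambda_3 \cup \dots \cup \Lambda_i],$$
so that $H_i = H_{i-1}[\Lambda_i]$. The sectors of $L = (H_1, \dots, H_n)$ from $H_2$ to $H_n$ attach the 2-handles in batches. Their union is the sector between $H_2$ and $H_2[\Lambda]$, so $X^4(L) \cong X$.

Finally, $N(H_2)N(H_3)$ is normally generated by $N(H_2)$ and $\Lambda_3$. Therefore $G(L)$ is the quotient of $\pi_1(Y)$ by the words $r_j$. This is $\Gamma * E$, where $E$ is generated by the 1-handles other than the $x_i$. The handles $d_i$ kill $\Gamma$ in $\pi_1(X)$.
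\end{proof}

\section{Surgery along a triangle}
\label{sec:triangle}

Throughout this section $L = (H_1, \dots, H_n)$ is a loop of length $n \geq 4$ on a surface $\Sigma$ of genus at least two. We fix a disk $B \subset \Sigma$, which we use as a basepoint, and we write $\pi = \pi_1(\Sigma, B)$ and $N_i = N(H_i)$. The letters $i,j,k$, when used together, denote $1,2,3$ in some order.

\subsection{The construction}

Choose points $p_1, p_2, p_3$ in the interior of $B$, and small disks $D_1, D_2, D_3$ around them. Remove these disks from $\Sigma$ and glue in a single pair of pants along the three curves $m_i = \partial D_i$. This gives an orientable surface $\widehat{\Sigma}$ whose genus is two more than that of $\Sigma$. In the pair of pants, fix disjoint arcs $s_1, s_2, s_3$, where $s_i$ joins $m_j$ to $m_k$. We write $\tau_i$ for the right handed Dehn twist about $m_i$.

If $H$ is a handlebody with boundary $\Sigma$, then attaching a 3-ball to $H$ along the three disks $D_i$ gives a handlebody $\widehat{H}$ with boundary $\widehat{\Sigma}$.

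\begin{definition}
An \textbf{$i$-arc} is an arc $a$, properly embedded in the complement of the three disks in $\Sigma$, which has the same endpoints as $s_i$. We write $\bar{a}$ for the curve $a \cup s_i \subset \widehat{\Sigma}$, and we set $H(a) = \widehat{H}[\bar{a}]$.
\end{definition}

To see that this makes sense, note that $a \cup D_1 \cup D_2 \cup D_3$ lies in a disk in $\Sigma$, so $H$ has a cut system $\alpha$ disjoint from it. Then $\alpha \cup m_i \cup m_j$ is a cut system for $\widehat{H}$, and $\bar{a}$ meets it in a single point of $m_j$. Thus $\bar{a}$ is primitive, and
\begin{equation}
\label{eq:cut}
\alpha \cup m_i \cup \bar{a} \quad \text{is a cut system for } H(a).
\end{equation}

Fix $i$-arcs $a_1, a_2, a_3$ which lie along the sides of a triangle in $B$ with corners $p_1, p_2, p_3$. We will keep the first two sides and vary the third. Any 3-arc $a$, oriented from $D_1$ to $D_2$, represents an element $[a] \in \pi$. We set
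$$L(a) = \big(H_1(a_1),\, H_2(a_2),\, H_3(a),\, \widehat{H}_4, \dots, \widehat{H}_n\big).$$

\begin{proposition}
\label{prop:surgery}
For every 3-arc $a$, the sequence $L(a)$ is a loop. The manifold $X^4(L(a))$ is obtained from $X^4(L)$ by surgery on a circle in the class $[a]$, and $G(L(a)) \cong G(L) / \langle\langle [a] \rangle\rangle$.
\end{proposition}

\begin{proof}
The sequence $\widehat{L} = (\widehat{H}_1, \dots, \widehat{H}_n)$ is the connected sum, along $\partial B$, of $L$ with a constant loop of genus two. It therefore describes $X^4(L) \# (\#^2 S^1 \times S^3)$. Consider the longer loop
$$L' = \big(\widehat{H}_1, H_1(a_1), \widehat{H}_1,\ \widehat{H}_2, H_2(a_2), \widehat{H}_2,\ \widehat{H}_3, H_3(a), \widehat{H}_3,\ \widehat{H}_4, \dots, \widehat{H}_n\big).$$
By Lemma \ref{lem:excursion}, $X^4(L')$ is the result of surgery on the circles $\bar{a}_1, \bar{a}_2, \bar{a}$ in $X^4(\widehat{L})$. The first two circles represent the generators of the two summands $S^1 \times S^3$, so surgery on them returns $X^4(L)$. Once these generators are killed, $\bar{a}$ represents $[a]$. Thus $X^4(L')$ is the manifold in the statement.

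We obtain $L(a)$ from $L'$ by deleting both copies of each of $\widehat{H}_1$, $\widehat{H}_2$ and $\widehat{H}_3$. This merges sectors, and we must check that the merged pieces are still 1-handlebodies. Let $Z$ be a sector of $L$. The corresponding sector $\widehat{Z}$ of $\widehat{L}$ consists of $Z$ and a 4-ball, joined by three 1-handles $e_1, e_2, e_3$ whose belt spheres meet $\widehat{\Sigma}$ in $m_1, m_2, m_3$. The merged piece is $\widehat{Z}$ with at most two 2-handles attached, along curves coming from arcs of different types. The curve coming from an $i$-arc runs once over each of $e_j$ and $e_k$, and misses $e_i$. If there is one 2-handle, it therefore cancels a 1-handle. If there are two, coming from an $i$-arc and a $j$-arc, then they cancel $e_j$ and $e_i$ respectively. Hence $L(a)$ is a loop and $X^4(L(a)) \cong X^4(L')$.

To compute the group we use the cut systems (\ref{eq:cut}). The three handlebodies together kill $m_1, m_2, m_3$. The quotient of $\pi_1(\widehat{\Sigma})$ by these curves is the free product of $\pi$ with a free group on $\bar{a}_1$ and $\bar{a}_2$. The remaining curves kill these two generators, the subgroups $N_1, N_2, N_3$, and the element $[a]$.
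\end{proof}

\subsection{Moving the corners}

We next show that $L(a)$ remembers very little about $a$. The reason is that each side of the triangle may pass freely across the opposite corner.

\begin{lemma}
\label{lem:moves}
Let $a$ be an $i$-arc and let $H$ be a handlebody with boundary $\Sigma$.
\begin{enumerate}
\item $H(a)$ is unchanged when $a$ is isotoped across $D_i$.
\item $H(a)$ is unchanged when $a$ is slid over a nonseparating meridian $\mu$ of $H$ which is disjoint from $a$ and the three disks.
\item $\tau_i(H(a)) = H(a)$, and $\tau_j(H(a)) = \tau_k(H(a))$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) and (2), choose the cut system $\alpha$ in (\ref{eq:cut}) to miss the interior of the band along which $a$ moves, and in (2) choose it to contain $\mu$. The move is then a handle slide of $\bar{a}$ over $m_i$ or over $\mu$. For (3), the twist $\tau_i$ fixes the cut system (\ref{eq:cut}). Moreover, $m_j$ and $m_k$ become parallel when $\widehat{\Sigma}$ is compressed along $m_i$, so $\tau_j(\bar{a})$ and $\tau_k(\bar{a})$ differ by isotopy and slides over $m_i$.
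\end{proof}

For an $i$-arc $a$ and an integer $r$, we write $H(a)^r$ for $\tau_j^r(H(a)) = \tau_k^r(H(a))$. We call the set $\langle H(a) \rangle = \{H(a)^r : r \in \mathbb{Z}\}$ the \textbf{twist class} of $H(a)$.

Let $P$ be the pure braid group of $\Sigma$ on the points $p_1, p_2, p_3$. Let $P_i$ be the two strand pure braid group onto which $P$ maps by forgetting $p_i$. By isotopy extension, a braid determines a diffeomorphism $\phi$ of $\Sigma$ which is the identity on the three disks. It is well defined up to isotopy relative to the disks and up to the twists $\tau_1, \tau_2, \tau_3$, and it commutes with these twists. We extend $\phi$ to $\widehat{\Sigma}$ by the identity on the pair of pants.

Since $\phi$ is isotopic to the identity on $\Sigma$, it extends over every handlebody $H$ with boundary $\Sigma$. Therefore
$$\phi(\widehat{H}) = \widehat{H} \quad \text{and} \quad \phi(H(a)) = H(\phi(a)).$$
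It follows that $P$ acts on twist classes, and we multiply braids and loops so that this is a left action. By Lemma \ref{lem:moves}(1), the action on twist classes coming from $i$-arcs factors through $P_i$.

\begin{definition}
A 3-arc $a$ is a \textbf{pushed arc} for $\ell \in \pi$ if $a = \phi(a_3)$, where $\phi$ comes from a braid which keeps $p_1$ and $p_3$ still and moves $p_2$ along a loop representing $\ell$.
\end{definition}

Such an arc satisfies $[a] = \ell$, and $\tau_1(a)$ is again a pushed arc for $\ell$.

\begin{proposition}
\label{prop:flexible}
Let $a$ and $a'$ be pushed arcs for elements $\ell, \ell' \in \pi$ which have the same image in $G(L)$. Then for some $\epsilon \in \{0,1\}$ there is a diffeomorphism of $\widehat{\Sigma}$ which carries $H_3(\tau_1^\epsilon(a))$ to $H_3(a')$, and which preserves $H_1(a_1)$, $H_2(a_2)$, and every handlebody of the form $\widehat{H}$. In particular, $L(\tau_1^\epsilon(a))$ and $L(a')$ are equivalent.
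\end{proposition}

\begin{proof}
We work in $P_3$, the braid group on $p_1$ and $p_2$. Let $\theta: P_3 \to \pi \times \pi$ record the loops traced by these two points. Let $U \leq P_3$ be the image of the subgroup of $P$ which fixes both $\langle H_1(a_1) \rangle$ and $\langle H_2(a_2) \rangle$. Let $V \leq P_3$ be the stabilizer of $\langle H_3(a_3) \rangle$.

We first show that $U$ contains $\ker \theta$. The kernel of the first coordinate of $\theta$ is $\pi_1(\Sigma \setminus p_1, p_2)$, by the Fadell--Neuwirth sequence \cite{FN}, and on this kernel the second coordinate is induced by inclusion. Hence $\ker \theta$ is normally generated by the full twist of $p_1$ and $p_2$ along $a_3$. Regard this full twist as an element of $P$. It becomes trivial when $p_1$ is forgotten, and also when $p_2$ is forgotten. The same is true of all its conjugates, so they all fix $\langle H_1(a_1) \rangle$ and $\langle H_2(a_2) \rangle$. Since $P \to P_3$ is onto, we conclude that $\ker \theta \leq U$.

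Next we show that
\begin{equation}
\label{eq:images}
1 \times N_1N_2 \leq \theta(U) \quad \text{and} \quad 1 \times N_3 \leq \theta(V).
\end{equation}
Dragging the whole disk $B$ around a loop, and returning it to itself by the identity, preserves $a_1$, $a_2$ and $a_3$. Thus both $\theta(U)$ and $\theta(V)$ contain the diagonal of $\pi \times \pi$.

Let $\mu$ belong to a cut system of $H_1$ disjoint from $B$. Join $D_2$ to $\mu$ by an arc which misses $a_1$, $D_1$ and $D_3$. Push $p_2$ along this arc, around a parallel copy of $\mu$, and back. Up to a power of $\tau_2$, this slides $a_1$ over $\mu$, so by Lemma \ref{lem:moves}(2) it fixes $\langle H_1(a_1) \rangle$. It also fixes $\langle H_2(a_2) \rangle$, because it is trivial in $P_2$. Therefore $(1, \mu) \in \theta(U)$. Conjugating by the diagonal, we find that $1 \times N_1 \leq \theta(U)$.

In the same way, pushing $p_1$ around meridians of $H_2$ shows that $N_2 \times 1 \leq \theta(U)$. Multiplying by diagonal elements gives $1 \times N_2 \leq \theta(U)$. Finally, pushing $p_2$ around meridians of $H_3$, along arcs which miss $a_3$, shows that $1 \times N_3 \leq \theta(V)$. This proves (\ref{eq:images}).

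Now let $\beta, \beta' \in P_3$ be the images of the braids which define $a$ and $a'$, so that $\theta(\beta) = (1, \ell)$ and $\theta(\beta') = (1, \ell')$. The $N_i$ are normal, so our hypothesis says that $\ell' \in N_1N_2 \, \ell \, N_3$. By (\ref{eq:images}) and the inclusion $\ker \theta \leq U$, we get $\beta' \in U \beta V$. Hence some braid in $P$ fixes $\langle H_1(a_1) \rangle$ and $\langle H_2(a_2) \rangle$ and carries $\langle H_3(a) \rangle$ to $\langle H_3(a') \rangle$. A corresponding diffeomorphism $\phi$ takes
$$\big(H_1(a_1),\, H_2(a_2),\, H_3(a)^\epsilon\big) \quad \text{to} \quad \big(H_1(a_1)^{r_1},\, H_2(a_2)^{r_2},\, H_3(a')^{r_3 + \epsilon}\big)$$
for some integers $r_1, r_2, r_3$ which do not depend on $\epsilon$.

It remains to remove the exponents. By Lemma \ref{lem:moves}(3), the twists $\tau_1, \tau_2, \tau_3$ change them by $(0,1,1)$, $(1,0,1)$ and $(1,1,0)$. These vectors generate all integer vectors with even sum. Choose $\epsilon$ so that $r_1 + r_2 + r_3 + \epsilon$ is even, and compose $\phi$ with twists to make all three exponents zero. Both $\phi$ and the twists preserve every $\widehat{H}$.
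\end{proof}

\section{Undecidability}

We now apply the construction to circles which are all homotopic in the 4-manifold, but which need not be equal in the group of three handlebodies.

\begin{theorem}
\label{thm:main}
Let $X$ be a closed connected 4-manifold and let $n \geq 4$. There are a loop $M$ of length $n$ with $X^4(M) \cong X$, and an algorithm which assigns to each word $w$ in the generators of $\Gamma$ two loops $M_w^0$ and $M_w^1$, with the following properties.
\begin{enumerate}
\item Each $M_w^\epsilon$ describes $X$, lies on the same surface as $M$, and agrees with $M$ except in its third handlebody.
\item If $w = 1$ in $\Gamma$, then at least one of $M_w^0$ and $M_w^1$ is equivalent to $M$.
\item If $w \neq 1$ in $\Gamma$, then neither is equivalent to $M$, even after ordinary stabilizations of both loops.
\end{enumerate}
Consequently, no algorithm decides whether an $n$-section of $X$ of this genus is diffeomorphic to the one given by $M$.
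\end{theorem}

\begin{proof}
Let $L$ be the connected sum of the loop of Lemma \ref{lem:base} with the constant loop of genus one. Then
$$X^4(L) \cong X \# (S^1 \times S^3) \quad \text{and} \quad G(L) \cong \Gamma * E * \langle u \rangle,$$
where $u$ maps to the generator of $\pi_1(S^1 \times S^3)$. Represent $u$ and the generators of $\Gamma$ by loops in $\Sigma \setminus (D_1 \cup D_3)$ based at $p_2$, and fix a pushing diffeomorphism for each of them. Given $w$, compose these diffeomorphisms according to the word
$$\ell_w = w u^2 w^{-1} u^{-1}$$
to get a diffeomorphism $\phi_w$ and a pushed arc $b_w = \phi_w(a_3)$ for $\ell_w$. Fix also a pushed arc $b$ for $u$. We define
$$M = L(b) \quad \text{and} \quad M_w^\epsilon = L(\tau_1^\epsilon(b_w)).$$
A cut system for the third handlebody of $M_w^\epsilon$ is obtained by applying $\tau_1^\epsilon \phi_w$ to a fixed cut system for $H_3(a_3)$, so it can be computed from $w$. The other handlebodies do not depend on $w$.

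Every word $w$ is trivial in $\pi_1(X^4(L))$, by Lemma \ref{lem:base}, so $\ell_w$ is homotopic to $u$ in $X^4(L)$. By Proposition \ref{prop:surgery}, both $M$ and $M_w^\epsilon$ describe the result of surgery on the circle $S^1 \times \{pt\}$ in the summand $S^1 \times S^3$. This manifold is $X$, which proves (1).

If $w = 1$ in $\Gamma$, then $\ell_w = u$ in $G(L)$, and (2) follows from Proposition \ref{prop:flexible}.

Suppose that $w \neq 1$ in $\Gamma$. By Lemma \ref{lem:group}, $w$ has infinite order. Proposition \ref{prop:surgery} then identifies $G(M_w^\epsilon)$ with the amalgamated free product
$$(\Gamma * E) *_{w = s} \langle s, u \mid s u^2 s^{-1} = u \rangle.$$
The second factor is the Baumslag--Solitar group $BS(1,2)$, in which $s$ and $u$ have infinite order. Thus $u$ is a nontrivial element of $G(M_w^\epsilon)$ which is conjugate to its square, and it remains so after ordinary stabilizations. On the other hand $G(M) \cong \Gamma * E$, and ordinary stabilizations only enlarge $E$. By Lemma \ref{lem:group} these groups contain no such element. This proves (3).

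An algorithm which recognized $M$, applied to $M_w^0$ and $M_w^1$, would now solve the word problem in $\Gamma$.
\end{proof}

One can check whether a given mapping class is an equivalence, by testing whether it sends each curve of each cut system to a trivial element of the appropriate free group. It follows from the theorem that there is no computable bound, in terms of the diagram, on the word length of a mapping class needed to carry a diagram equivalent to $M$ onto $M$.

We finish with thin loops. In \cite{Isl} it is shown that collapsing the type-0 edges of the cut complex, or the A-edges of the pants complex, and then identifying multiple edges, gives the same graph. Its vertices are the handlebodies with boundary $\Sigma$, and its edges join minimally dual pairs. A based loop in either complex, taken modulo these moves, is therefore a thin loop in our sense. The corollary in the introduction is the case $X = S^4$ of the following.

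\begin{corollary}
Every closed connected 4-manifold $X$ is described by a thin loop $T$ such that no algorithm decides whether a thin loop describing $X$, of the same genus and length as $T$, is equivalent to $T$.
\end{corollary}

\begin{proof}
Let $L$ be as in the proof of Theorem \ref{thm:main}. Heegaard splittings of $\#^k S^1 \times S^2$ are standard \cite{Wal}, so each term of $L$ has the form $H[c]$, where $H$ is the preceding term. Replacing the curves one at a time subdivides the sectors, and refines $L$ to a thin loop describing the same manifold. Replace each term $H$ of this thin loop by $\widehat{H}$. Given a 3-arc $a$, insert at $\widehat{H}_1$, $\widehat{H}_2$ and $\widehat{H}_3$ the excursions to $H_1(a_1)$, $H_2(a_2)$ and $H_3(a)$, as in Lemma \ref{lem:excursion}. The result is a thin loop $T(a)$. It subdivides the loop $L'$ in the proof of Proposition \ref{prop:surgery}, so it describes $X^4(L(a))$.

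Put $T = T(b)$ and $T_w^\epsilon = T(\tau_1^\epsilon(b_w))$. If $w = 1$ in $\Gamma$, then the diffeomorphism of Proposition \ref{prop:flexible} preserves every $\widehat{H}$, so it carries $T_w^\epsilon$ to $T$ for some $\epsilon$. Conversely, an equivalence from $T_w^\epsilon$ to $T$ restricts to an equivalence from $M_w^\epsilon$ to $M$, which forces $w = 1$. Finally, loops in the cut complex and the pants complex which represent $T_w^\epsilon$ can be found by search, so the conclusion also holds when the input is given in either of these forms.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGK} A. Abrams, D. Gay and R. Kirby, Group trisections and smooth 4-manifolds, \emph{Geom. Topol.} 22 (2018).

\bibitem{AM} R. Aranda and J. Moeller, Diagrams of $\star$-trisections, preprint (2019).

\bibitem{AZ} R. Aranda and A. Zupan, Manifolds with weakly reducible genus-three trisections are standard, preprint (2025).

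\bibitem{CGK} T. Colding, D. Gabai and D. Ketover, On the classification of Heegaard splittings, \emph{Duke Math. J.} 167 (2018).

\bibitem{FN} E. Fadell and L. Neuwirth, Configuration spaces, \emph{Math. Scand.} 10 (1962).

\bibitem{GK} D. Gay and R. Kirby, Trisecting 4-manifolds, \emph{Geom. Topol.} 20 (2016).

\bibitem{Nie} G. Islambouli, Nielsen equivalence and trisections, \emph{Geom. Dedicata} 214 (2021).

\bibitem{Isl} G. Islambouli, Uniqueness of 4-manifolds described as sequences of 3-d handlebodies, arXiv:2111.08924.

\bibitem{IK} G. Islambouli and M. Klug, Representing smooth 4-manifolds as loops in the pants complex, \emph{Math. Res. Lett.} 28 (2021).

\bibitem{IN} G. Islambouli and P. Naylor, Multisections of 4-manifolds, \emph{Trans. Amer. Math. Soc.} 377 (2024).

\bibitem{KT} R. Kirby and A. Thompson, A new invariant of 4-manifolds, \emph{Proc. Natl. Acad. Sci. USA} 115 (2018).

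\bibitem{LP} F. Laudenbach and V. Po\'enaru, A note on 4-dimensional handlebodies, \emph{Bull. Soc. Math. France} 100 (1972).

\bibitem{Mar} A. A. Markov, The insolubility of the problem of homeomorphy, \emph{Dokl. Akad. Nauk SSSR} 121 (1958).

\bibitem{MZ} J. Meier and A. Zupan, Genus-two trisections are standard, \emph{Geom. Topol.} 21 (2017).

\bibitem{Mih} K. A. Mihailova, The occurrence problem for direct products of groups, \emph{Dokl. Akad. Nauk SSSR} 119 (1958).

\bibitem{Mil} C. F. Miller III, \emph{On group-theoretic decision problems and their classification}, Ann. of Math. Studies 68, Princeton University Press, 1971.

\bibitem{Wal} F. Waldhausen, Heegaard-Zerlegungen der 3-Sph\"are, \emph{Topology} 7 (1968).

\end{thebibliography}

\end{document}
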